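\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\claim}[2]{\begin{equation}\parbox{0.88\linewidth}{\em #2}\label{#1}\end{equation}}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}
\title{Three-coloring planar graphs with triangles at distance at least 82}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Havel asked whether a planar graph must be $3$-colorable once its triangles are far enough from one another. Dvo\v{r}\'ak, Kr\'al' and Thomas gave a positive answer, requiring a distance of about $10^{100}$. We prove that distance $82$ suffices. Under the same hypothesis, every $3$-coloring of a facial $4$-cycle, or of a facial $5$-cycle sharing no edge with a triangle, extends to the whole graph. The proof eliminates all $4$-faces of a counterexample while retaining about a third of the distance between triangles.
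\end{abstract}

\section{Introduction}

We study the $3$-colorability of planar graphs whose triangles are sparse. Graphs are finite and simple, and a \emph{coloring} is a proper coloring by the elements of $\mathbb{Z}_3$. The distance between two subgraphs is the least length of a path joining them. The subject begins with the theorem of Gr\"otzsch~\cite{Gro}.

\begin{theorem}
Planar graphs without triangles are $3$-colorable.
\end{theorem}

Up to three triangles can be allowed, by work of Gr\"unbaum~\cite{Gru} and Aksionov~\cite{Aks}. Havel~\cite{Hav} asked whether any number of triangles can be allowed if their pairwise distances are at least some constant $d$. A construction of Aksionov and Mel'nikov~\cite{AM} shows that $d\ge4$ is necessary. Borodin and Raspaud conjectured that $d=4$ is sufficient (see~\cite{BDKLY}), a statement known as the strong version of Havel's problem~\cite{BGJ}. It holds for graphs without $5$-cycles~\cite{BR}, for graphs in which no $5$-cycle is adjacent to a triangle~\cite{BGJ}, and for graphs with four triangles~\cite{BDKLY}.

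Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT5} proved that $d$ exists, and they estimate their constant at $10^{100}$. We know of no smaller bound for general planar graphs. Much more is known when $4$-cycles are restricted as well: Dvo\v{r}\'ak~\cite{Dvo} proved that a planar graph is $3$-choosable if its cycles of length at most four are pairwise at distance at least $26$. Our main result removes the restriction on $4$-cycles, for ordinary coloring, at the cost of a factor of about three.

\begin{theorem}\label{thm-main}
A planar graph whose triangles are pairwise at distance at least $82$ is $3$-colorable.
\end{theorem}

A short face can be precolored without increasing the constant.

\begin{theorem}\label{thm-ext}
Let $G$ be a plane graph whose triangles are pairwise at distance at least $82$, and let $C$ be a facial cycle of length at most five. If $|C|=5$, assume that no triangle shares an edge with $C$. Then every coloring of $C$ extends to $G$.
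\end{theorem}

The optimal constant in Havel's problem therefore lies between $4$ and $82$. We neither prove nor disprove the conjectured value $4$, and we do not treat the more general anomalies of~\cite{DKT5}. Our constant is $3\cdot26+4$, where $26$ comes from~\cite{Dvo}.

Section~\ref{sec-prev} collects the results that we quote. Section~\ref{sec-obst} describes minimal counterexamples, and Section~\ref{sec-coll} shows how to remove one of their $4$-faces. Section~\ref{sec-diag} contains the two lemmas that tell us which vertices to identify. The theorems are proved in Section~\ref{sec-main}.

\subsubsection*{Proof outline}

To \emph{collapse} a $4$-face along a diagonal is to identify the two ends of that diagonal. This preserves non-colorability. We aim to collapse all $4$-faces of a counterexample while keeping its triangles at distance at least $26$, and then to apply Dvo\v{r}\'ak's theorem.

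The first difficulty is that a collapse can create new triangles and $4$-cycles. We allow ourselves to pass to subgraphs with a precolored outer cycle of length at most six. With this freedom, a $4$-face away from the triangles can be eliminated using a prescribed diagonal, and no relevant new $4$-face appears. The comparison of critical graphs before and after a collapse is modeled on~\cite{DKT4}.

The second difficulty is the loss of distance. As observed in~\cite{DKT5}, the only problematic faces are the \emph{tight} ones, whose vertices lie at distances $t,t,t+1,t+1$ from a triangle. In~\cite{DKT5} these faces are kept, and a long cylindrical grid is found among them. We collapse them too. We divide the neighborhood of each triangle into $13$ bands of width three, and clear each band so that a path still needs an edge to cross it.

A band is cleared in two rounds. The first round uses two of its three layers. It leaves some faces behind, for reasons of parity, but a suitable choice of diagonals puts their top edges into distinct blocks of an auxiliary graph. The second round uses this block structure and the third layer to remove the rest.

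\section{Previous results}\label{sec-prev}

Let $K$ be a cycle in a plane graph $G$. We write $G_K$ for the subgraph drawn in the closed disk bounded by $K$. \emph{Inside} $K$ means in the open disk. The cycle $K$ is \emph{empty} if $G_K=K$. A \emph{$4$-face} is the open disk bounded by an empty $4$-cycle; in particular, it is never the outer face. The cycle $K$ is \emph{quadrangulated} if all bounded faces of $G_K$ are $4$-faces. In that case $G_K$ is bipartite.

Suppose that the outer face of $G$ is bounded by a cycle $C$, the \emph{outer cycle}, and let $\psi$ be a coloring of $C$. The graph $G$ is \emph{$\psi$-critical} if $\psi$ extends to every proper subgraph of $G$ containing $C$, but not to $G$.

A \emph{peak} of a coloring of a cycle is a vertex whose two neighbors on the cycle have the same color. A coloring of a $6$-cycle is \emph{rotating} if it has no peak, or equivalently, if opposite vertices have equal colors.

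The first result is due to Aksionov~\cite{Aks}. The description of the faces also uses~\cite{GT}; the combined statement appears in~\cite{DKT1}.

\begin{theorem}\label{thm-aks}
Let $G$ be a $\psi$-critical plane graph with at most one triangle, whose outer cycle $C$ has length four or five. Then $|C|=5$, the graph $G$ has a triangle $T$ sharing an edge with $C$, and every bounded face other than the one bounded by $T$ is a $4$-face.
\end{theorem}

The second is due to Gimbel and Thomassen~\cite{GT}; see also~\cite[Theorem~2]{DL}.

\begin{theorem}\label{thm-gt}
Let $G$ be a triangle-free $\psi$-critical plane graph whose outer cycle $C$ has length six. Then $C$ is quadrangulated. Moreover, either $\psi$ is rotating, or $G$ consists of $C$ and an edge joining two opposite vertices of the same color.
\end{theorem}

The third is a special case of a result of Dvo\v{r}\'ak~\cite[Corollary~3 in the arXiv version]{Dvo}. That result covers outer cycles of length up to eight. Of its exceptional subgraphs, only the one below occurs for length at most six.

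\begin{theorem}\label{thm-dvo}
Let $G$ be a plane graph whose cycles of length at most four are pairwise at distance at least $26$. Suppose that its outer cycle $C$ is induced and has length five or six. If some coloring of $C$ does not extend to $G$, then $|C|=6$ and $G$ has a triangle disjoint from $C$, each vertex of which has a neighbor in $C$.
\end{theorem}

We need two further standard facts. Let $K$ be a non-empty cycle in a $\psi$-critical graph $G$. Then $\psi$ extends to the graph obtained by deleting everything inside $K$. We call such an extension $\varphi$ a \emph{witness} for $K$. Its restriction $\varphi|_K$ cannot extend to $G_K$, which gives the first fact.

\begin{proposition}\label{prop-wit}
If $\varphi$ is a witness for $K$, then $G_K$ has a $\varphi|_K$-critical subgraph with outer cycle $K$.
\end{proposition}

Given a coloring $\varphi$, assign to each directed edge $uv$ the sign in $\{1,-1\}$ congruent to $\varphi(v)-\varphi(u)$ modulo three. Along a directed cycle the sign changes exactly at the peaks, so the number of peaks is even. The sum of the signs is a multiple of three with the same parity as the length. It is thus $0$ on a $4$-cycle. On a $6$-cycle it is $\pm6$ if the coloring is rotating, and $0$ otherwise. Summing over faces gives the second fact.

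\begin{proposition}\label{prop-wind}
Let $G$ be $\psi$-critical with an outer cycle of length six, and let $\varphi$ be a witness for a non-empty $6$-cycle $K$. If all bounded faces not inside $K$ are $4$-faces, then $\varphi|_K$ is rotating if and only if $\psi$ is.
\end{proposition}

\section{Structure of prime obstacles}\label{sec-obst}

We keep track of distances by means of certificates. A \emph{gauge} on a graph $G$ assigns to each triangle $T$ a function $\gamma_T:V(G)\to\{0,\ldots,13\}$ such that
\begin{itemize}
\item[(G1)] $\gamma_T$ is zero on $T$,
\item[(G2)] $|\gamma_T(u)-\gamma_T(v)|\le1$ for every edge $uv$, and
\item[(G3)] if $T\ne T'$, $\gamma_T(u)<13$ and $\gamma_{T'}(v)<13$, then $u$ and $v$ are distinct and non-adjacent.
\end{itemize}
The distance from $v$ to $T$ is at least $\gamma_T(v)$, so (G3) forces the triangles to be pairwise at distance at least $26$. In particular, no $4$-cycle has a chord. A gauge restricts to a gauge on each subgraph.

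Let $W$ be a $\psi$-critical plane graph with outer cycle $C$, equipped with a gauge, in which all triangles are empty. We call $W$ an \emph{obstacle} if
\begin{itemize}
\item $|C|=4$, or
\item $|C|=5$ and $W$ has at least two triangles, or
\item $|C|=6$, $W$ has a triangle, and $\gamma_T(v)\ge3$ for every triangle $T$ of $W$ and every peak $v$ of $\psi$.
\end{itemize}
By Theorem~\ref{thm-aks}, an obstacle with $|C|=4$ also has at least two triangles. An obstacle is \emph{prime} if none of its proper subgraphs is an obstacle, with the restricted gauge and any coloring of its own outer cycle.

Throughout this section, $W$ is a prime obstacle with outer cycle $C$ and precoloring $\psi$.

\begin{lemma}\label{lem-short}
Let $K\ne C$ be a non-empty cycle in $W$ and let $\varphi$ be a witness for $K$.
\begin{itemize}
\item[(a)] The length of $K$ is at least five.
\item[(b)] If $|K|=5$, then $W_K$ has exactly one triangle, and it shares an edge with $K$.
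\item[(c)] If $|K|=6$ and $K$ is not quadrangulated, then $\gamma_T(v)\le2$ for some triangle $T$ of $W_K$ and some peak $v$ of $\varphi|_K$. Consequently, $\gamma_T\le5$ on $K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $W'$ be a $\varphi|_K$-critical subgraph of $W_K$. It is a proper subgraph of $W$, and so it is not an obstacle. Since triangles are empty, this proves (a). It follows that every $4$-face of $W'$ is a face of $W$.

If $|K|=5$, then $W'$ has at most one triangle. By Theorem~\ref{thm-aks}, all its bounded faces are faces of $W$. Hence $W_K=W'$, and (b) follows.

Let $|K|=6$. If $W'$ is triangle-free, then Theorem~\ref{thm-gt} likewise gives $W_K=W'$, and $K$ is quadrangulated. Otherwise, (c) is the statement that $W'$ is not an obstacle.
\end{proof}

Next we examine the outer cycle.

\begin{lemma}\label{lem-outer}
The following statements hold.
\begin{itemize}
\item[(a)] The cycle $C$ is induced.
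\item[(b)] If $|C|=5$, then no triangle shares an edge with $C$.
\item[(c)] If $u_1u_2u_3u_4$ bounds a $4$-face and $u_1,u_3\in V(C)$, then $|C|=6$, $\psi(u_1)=\psi(u_3)$, and one of $u_2,u_4$ is a vertex of $C$ of degree two.
\item[(d)] If $u_1u_2u_3u_4$ bounds a $4$-face, then $u_2$ and $u_4$ are the only common neighbors of $u_1$ and $u_3$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By criticality, a chord of $C$ has ends of the same color, and $W$ consists of $C$ and this chord. Then $W$ has at most one triangle. So $|C|=6$, and the chord forms a triangle with a peak. This contradicts the definition of an obstacle.

(b) Suppose that $T_0=xyw$ is a triangle with $xy\in E(C)$. By (a), $w\notin V(C)$. Replacing $xy$ in $C$ by $xwy$ gives a $6$-cycle $K$ such that $W_K$ contains all triangles except $T_0$. There is at least one such triangle, so Lemma~\ref{lem-short}(c) gives $T\ne T_0$ with $\gamma_T(x)\le5$. This contradicts (G3).

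(c) Let $F$ be the face. The vertices $u_1$ and $u_3$ are non-adjacent. Suppose first that their distance in $C$ is three. By (a), $u_2,u_4\notin V(C)$. Each of the two paths from $u_1$ to $u_3$ in $C$ forms, with one of $u_1u_2u_3$ and $u_1u_4u_3$, a $5$-cycle that has $F$ inside. The two open disks meet only in $F$. Lemma~\ref{lem-short}(b) therefore gives two distinct triangles within distance two of $u_1$, which is impossible.

So $u_1$ and $u_3$ have a common neighbor $m$ on $C$. If neither $u_2$ nor $u_4$ lies on $C$, then the three paths of length two through $m$, $u_2$ and $u_4$ contain a non-empty $4$-cycle other than $C$, contrary to Lemma~\ref{lem-short}(a). We may thus assume that $u_2\in V(C)$. By (a), $u_1u_2u_3$ is a subpath of $C$, and so $u_2$ has degree two. Also $u_4\notin V(C)$, since $W\ne C$.

Let $K$ be obtained from $C$ by replacing $u_2$ with $u_4$. Then $W_K=W-u_2$ contains all triangles of $W$, and Lemma~\ref{lem-short}(a,b) implies $|C|=6$. If $\psi(u_1)\ne\psi(u_3)$, then a witness for $K$ gives $u_4$ the color $\psi(u_2)$, and its peaks on $K$ are exactly the peaks of $\psi$. Lemma~\ref{lem-short}(c) then contradicts the definition of an obstacle.

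(d) A third common neighbor gives a non-empty $4$-cycle through $u_1$ and $u_3$. By Lemma~\ref{lem-short}(a) this cycle is $C$, contrary to (c).
\end{proof}

The diagonal $u_1u_3$ of a $4$-face bounded by $u_1u_2u_3u_4$ is \emph{blocked} if some path of length three joins $u_1$ to $u_3$ and avoids $u_2$ and $u_4$. The second part of the next lemma uses the familiar crossing argument behind the folding lemma~\cite{KZ}.

\begin{lemma}\label{lem-block}
A blocked diagonal of a $4$-face of $W$ has an end at distance at most one from a triangle. No $4$-face of $W$ has both diagonals blocked.
\end{lemma}
\begin{proof}
Let $F$ be bounded by $u_1u_2u_3u_4$, and let $u_1xyu_3$ be a path avoiding $u_2$ and $u_4$. Together with one of $u_1u_2u_3$ and $u_1u_4u_3$, it forms a $5$-cycle that has $F$ inside. This cycle is not $C$, by Lemma~\ref{lem-outer}(c). So it shares an edge with a triangle, by Lemma~\ref{lem-short}(b). All but one of its vertices are within distance one of that edge, which proves the first claim.

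Suppose that there is also a path $u_2x'y'u_4$ avoiding $u_1$ and $u_3$. By planarity the two paths meet, and by symmetry we may assume $x=x'$. Then $T=u_1u_2x$ is a triangle. We have $y\ne y'$, as otherwise $u_3u_4y$ is a second triangle close to $T$. The two paths and the boundary of $F$ form a subdivision $J$ of a wheel. The faces of $J$ other than $F$ are bounded by
\[
T,\qquad Q_1=u_2xyu_3,\qquad Q_2=u_1xy'u_4,\qquad K=xyu_3u_4y'.
\]
The outer cycle of $J$ is non-empty, so it is not $T$.

If it is $K$, then $K=C$ by Lemma~\ref{lem-short}(b), because $T$ shares no edge with $K$. Then $Q_1$ and $Q_2$ are empty, and $W=J$ has only one triangle, a contradiction.

By symmetry, the remaining case is that the outer cycle of $J$ is $Q_1$. Then $Q_1=C$ and $Q_2$ is empty, by Lemma~\ref{lem-short}(a). A second triangle of $W$ must lie in $W_K$. By Lemma~\ref{lem-short}(b) it meets $K$, and so it is too close to $T$.
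\end{proof}

The last lemma of this section is our only use of Theorem~\ref{thm-dvo}.

\begin{lemma}\label{lem-base}
Every prime obstacle has a $4$-face.
\end{lemma}
\begin{proof}
Suppose that $W$ has none. By Lemma~\ref{lem-short}(a), it has no $4$-cycle except possibly $C$. The cycle $C$ is induced, and the triangles are pairwise at distance at least $26$. If $|C|=5$, this contradicts Theorem~\ref{thm-dvo}. If $|C|=4$, subdivide an edge of $C$ that lies in no triangle, give the new vertex the remaining color, and obtain the same contradiction.

So $|C|=6$, and there is a triangle $T=t_1t_2t_3$ disjoint from $C$ such that each $t_i$ has a neighbor $c_i$ on $C$. The vertices $c_i$ are distinct and pairwise non-adjacent, since $W$ has no $4$-cycle. Hence $C$, $T$ and the edges $t_ic_i$ form a subgraph whose bounded faces are bounded by $T$ and three $5$-cycles. These $5$-cycles are empty by Lemma~\ref{lem-short}(b), so this subgraph is all of $W$.

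Since $\psi$ does not extend to $T$, we have $\psi(c_1)=\psi(c_2)=\psi(c_3)$. The vertex of $C$ between $c_1$ and $c_2$ is then a peak at distance two from $T$, a contradiction.
\end{proof}

\section{Collapsing a $4$-face}\label{sec-coll}

A diagonal $uv$ of a $4$-face is \emph{balanced} if $\gamma_T(u)=\gamma_T(v)$ for every triangle $T$. If a collapse along a balanced diagonal creates no new triangle, then the resulting graph inherits the gauge.

\begin{lemma}\label{lem-prime}
Let $W$ be a prime obstacle with outer cycle $C$. Let $F$ be a $4$-face bounded by $u_1u_2u_3u_4$, whose diagonal $u_1u_3$ is balanced and not blocked. Form $W^\circ$ by identifying $u_1$ and $u_3$ within $F$ to a vertex $z$ and suppressing parallel edges. If $u_1,u_3\in V(C)$, delete also the vertex of degree two given by Lemma~\ref{lem-outer}(c). Let $C^\circ$ be the outer cycle of $W^\circ$.
\begin{itemize}
\item[(a)] The triangles of $W^\circ$ are the images of the triangles of $W$, and they are empty.
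\item[(b)] If a $4$-cycle $K^\circ\ne C^\circ$ of $W^\circ$ is not quadrangulated, then $z\in V(K^\circ)$, and $\gamma_T\le5$ on $K^\circ$ for some triangle $T$ whose interior is inside $K^\circ$.
\item[(c)] The graph $W^\circ$ contains an obstacle with outer cycle $C^\circ$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-outer}(d), the only parallel edges are those arising from the boundary of $F$. So the bounded faces of $W^\circ$ correspond to the bounded faces of $W$ other than $F$, and $4$-faces correspond to $4$-faces.

(a) A new triangle would come from a path of length three between $u_1$ and $u_3$. As the diagonal is not blocked, this path contains $u_2$ or $u_4$. These vertices are adjacent to both $u_1$ and $u_3$, so the triangle is also the image of a triangle of $W$. It remains empty by the correspondence of faces.

(b) If $K^\circ$ is the image of a $4$-cycle of $W$, then it is empty by Lemma~\ref{lem-short}(a). So it is the image of a path $P=u_1xwyu_3$ with $x,y\notin\{u_2,u_4\}$. Also $w\notin\{u_2,u_4\}$, since otherwise two triangles meet at $w$.

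Let $K$ be the $6$-cycle formed by $P$ and one of $u_1u_2u_3$ and $u_1u_4u_3$ that has $F$ inside. We have $K\ne C$, since $K^\circ\ne C^\circ$. The faces inside $K^\circ$ correspond to the faces inside $K$ other than $F$. Thus $K$ is not quadrangulated, and Lemma~\ref{lem-short}(c) applies.

(c) The precoloring $\psi$ of $C$ gives a coloring $\psi^\circ$ of $C^\circ$; when $u_1,u_3\in V(C)$, this uses Lemma~\ref{lem-outer}(c). The coloring $\psi^\circ$ does not extend to $W^\circ$. Let $W'$ be a $\psi^\circ$-critical subgraph of $W^\circ$, and suppose that it is not an obstacle. Then $|C^\circ|\ne4$. Hence at most one of $u_1,u_3$ is on $C$, and $C^\circ$ is a copy of $C$ with the same colors and gauge values. By Theorems~\ref{thm-aks} and~\ref{thm-gt}, there are two possibilities.
\begin{itemize}
\item[(i)] $|C|=5$, the graph $W'$ has exactly one triangle $T_0$, this triangle shares an edge with $C^\circ$, and all other bounded faces of $W'$ are $4$-faces.
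\item[(ii)] $|C|=6$, and all bounded faces of $W'$ are $4$-faces.
\end{itemize}
In both cases some triangle of $W^\circ$ is missing from $W'$. So some $4$-face of $W'$ is bounded by a cycle $K^\circ$ that is not quadrangulated in $W^\circ$. By (b), $\gamma_T(z)\le5$ for a triangle $T$ whose interior is inside $K^\circ$.

In case (i) we have $T\ne T_0$, so $z\notin V(T_0)$ by (G3). Then $T_0$ shares an edge with $C$ already in $W$, contrary to Lemma~\ref{lem-outer}(b).

Consider case (ii). The boundary of every other $4$-face of $W'$ is quadrangulated in $W^\circ$, as otherwise (b) gives a second triangle $T'$ with $\gamma_{T'}(z)\le5$. Let $K$ be the $6$-cycle of $W$ obtained from $K^\circ$ as in the proof of (b). All bounded faces of $W$ not inside $K$ are then $4$-faces. Let $\varphi$ be a witness for $K$. By Lemma~\ref{lem-short}(c), $\varphi|_K$ has a peak $v$ at which some function of the gauge is at most two. By Proposition~\ref{prop-wind}, $\psi$ is not rotating.

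Theorem~\ref{thm-gt} now shows that $W'$ consists of $C^\circ$ and a chord $c_1c_4$ joining opposite vertices of the same color. Since $C$ is induced in $W$, we may assume that $c_1=u_1$ and that the chord is the image of the edge $u_3c_4$. Thus each of $C$ and $K$ consists of two paths of length three from $c_1$ to $c_4$.

A path of length three whose ends have the same color has no peak among its inner vertices. Hence $v\in\{c_1,c_4\}$. Likewise, the peaks of $\psi$ lie in $\{c_1,c_4\}$. Their number is even and non-zero, so $v$ is one of them. This contradicts the assumption that $W$ is an obstacle.
\end{proof}

Passing to a critical subgraph can merge several $4$-faces into one. We want to choose diagonals in advance, so we retain the original faces in that event.

A \emph{scene} $(H,W)$ consists of an obstacle $W$ and a plane graph $H$ obtained by quadrangulating each $4$-face of $W$, possibly trivially, together with an extension of the gauge to $H$. The graphs $H$ and $W$ have the same triangles. Indeed, each added quadrangulation is bipartite, so a new triangle would need a chord of a $4$-cycle of $W$. Note that a scene remains a scene if we increase values of its gauge while preserving (G1) and (G2).

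\begin{lemma}\label{lem-pass}
For every scene $(H,W)$ there is a scene $(H',W')$, with the restricted gauge, such that $W'$ is prime, $H'\subseteq H$, and every $4$-face of $H'$ is a $4$-face of $H$.
\end{lemma}
\begin{proof}
Suppose that $W$ is not prime. If $W$ has a non-empty $4$-cycle other than its outer cycle, choose one, $K$, with a minimal disk. Let $W'\subseteq W_K$ be an obstacle given by Proposition~\ref{prop-wit}. If there is no such cycle, let $W'$ be any obstacle properly contained in $W$. In both cases every $4$-face of $W'$ is a $4$-face of $W$. Fill these faces as in $H$, and repeat until the obstacle is prime.
\end{proof}

A $4$-face is \emph{remote} if $\gamma_T=13$ on its boundary for every triangle $T$. The following lemma summarizes the work so far.

\begin{lemma}\label{lem-move}
Let $(H,W)$ be a scene and let $f$ be a $4$-face of $H$. Suppose that either
\begin{itemize}
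\item[(a)] a balanced diagonal of $f$ is prescribed, and its ends are at distance at least two from all triangles, or
\item[(b)] both diagonals of $f$ are balanced.
\end{itemize}
Then there is a scene $(H',W')$ with $|E(H')|<|E(H)|$ and the following properties.
\begin{itemize}
\item $H'$ is a subgraph of $H$, or of the graph obtained from $H$ by identifying the ends of a diagonal of $f$. In case (a), this is the prescribed diagonal.
\item Every triangle of $H'$ is the image of a triangle of $H$, and $H'$ inherits its gauge from $H$.
\item Every $4$-face of $H'$ is remote or is the image of a $4$-face of $H$ other than $f$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-pass}. If $f$ does not survive, we are done. So we may assume that $W$ is prime. Let $F$ be the $4$-face of $W$ that contains $f$.

We first fix a diagonal $uv$ of $f$. In case (a), take the prescribed one. In case (b) with $f\ne F$, take one that has an end inside $F$. In case (b) with $f=F$, take one that is not blocked in $W$, using Lemma~\ref{lem-block}.

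Suppose that $u$ or $v$ is inside $F$. Identify $u$ and $v$ within $f$. As long as there is a pair of parallel edges, delete one of them and everything inside the disk they bound, keeping the boundary of $F$. This leaves a quadrangulation of $F$ whose faces are images of faces of $H$ other than $f$. We take $W'=W$.

Suppose now that both $u$ and $v$ are on the boundary of $F$. The quadrangulation of $F$ is bipartite, so $uv$ is a diagonal of $F$. It is not blocked in $W$, by Lemma~\ref{lem-block} in case (a) and by choice in case (b). Let $W^\circ$ and an obstacle $W'\subseteq W^\circ$ be given by Lemma~\ref{lem-prime}. Form $H^\circ$ by filling each $4$-face of $W^\circ$ as the corresponding face of $W$ is filled in $H$.

Consider a $4$-face of $W'$ with boundary $K^\circ$. If $K^\circ$ is quadrangulated in $W^\circ$, we fill the face as in $H^\circ$. Otherwise we leave it empty. In the latter case, Lemma~\ref{lem-prime}(b) gives a triangle $T$ not contained in $W'$ such that $\gamma_T\le5$ on $K^\circ$. By (G3), the face is then remote with respect to the triangles of $W'$. The resulting graph $H'$ is as required.
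\end{proof}

\section{Choice of diagonals}\label{sec-diag}

Let $T$ be a triangle in a plane graph $H$, and let $L_j$ be the set of vertices at distance exactly $j$ from $T$. A $4$-face is \emph{tight of level $t$} for $T$ if its boundary contains an edge with both ends in $L_t$ and an edge with both ends in $L_{t+1}$. These are its \emph{bottom} and \emph{top} edges, respectively.

Fix an integer $b\ge0$ and an independent set $S\subseteq L_{b+1}$, and put
\[
U=(L_{b+1}\setminus S)\cup L_{b+2}.
\]
We select diagonals as follows.
\begin{itemize}
\item If a tight face of level $b$ has a vertex in $S$, select the diagonal at this vertex. Otherwise select no diagonal, and call the face a \emph{defect}.
\item In each tight face of level $b+1$, choose an end of the bottom edge that is not in $S$, and select the diagonal at this end.
\end{itemize}
Diagonals of the first kind join $S$ to $L_b$. Those of the second kind have both ends in $U$. Let $M$ be the plane multigraph consisting of $H[U]$ and the diagonals of the second kind, each drawn in its face. We \emph{mark} the top edges of the defects; they are edges of $M$.

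\begin{lemma}\label{lem-defects}
The set $S$ can be chosen so that no cycle of $M$ contains two marked edges.
\end{lemma}
\begin{proof}
We use the greedy construction of a weakly connected dominating set (for this notion, see~\cite{DGHHM}). In each component of $H[L_{b+1}]$, put one vertex into $S$. As long as some vertex is at distance exactly two from $S$ in this component, add it to $S$. The resulting set is independent. Moreover, any two vertices of the same component are joined by a path in $H[L_{b+1}]$ in which every edge has an end in $S$.

Suppose that a cycle $Z$ of $M$ contains distinct marked edges $e_1$ and $e_2$, the top edges of defects $f_1$ and $f_2$. We regard the drawing as lying on the sphere. The graph $A=H[L_0\cup\dots\cup L_b]$ is connected and disjoint from $Z$. Let $D$ be the open disk bounded by $Z$ that does not contain $A$. Every vertex of $L_{b+1}$ has a neighbor in $A$, so none of them lies in $D$. The faces $f_1$ and $f_2$ contain no selected diagonal and are incident with $A$, so they are disjoint from $D$.

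Draw a simple closed curve $\sigma$ as follows. Start at the midpoint of $e_1$ and pass through $D$ to the midpoint of $e_2$. Continue through $f_2$ to a vertex of $A$, along a path in $A$ to a vertex of $f_1$, and through $f_1$ back to the start.

Let $P$ be a path in $H[L_{b+1}]$ between the ends of $e_1$ in which every edge has an end in $S$. The vertices of $S$ lie neither on $Z$ nor in $D$. Hence $P$ is disjoint from $D$ and contains neither $e_1$ nor $e_2$. It is also disjoint from $A$, $f_1$ and $f_2$. Thus $\sigma$ meets the cycle $P+e_1$ in exactly one point, and it crosses the cycle there. This contradicts the Jordan curve theorem.
\end{proof}

The conclusion of Lemma~\ref{lem-defects} is preserved when diagonals are contracted. We will use it through the next lemma.

\begin{lemma}\label{lem-cover}
Suppose that some edges of a triangle-free graph are marked, and no cycle contains two of them. Then some independent set contains an end of every marked edge.
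\end{lemma}
\begin{proof}
Each block has at most one marked edge. Order the blocks so that each meets the union of the earlier ones in at most one vertex. We build an independent set $R$ by processing the blocks in this order.

Suppose that the current block has a marked edge $xy$ with no end in $R$. Let $c$ be the vertex that it shares with the earlier blocks, if there is one. If $c\in R$, then one of $x,y$ is non-adjacent to $c$, since there is no triangle; add it to $R$. Otherwise add an end of $xy$ different from $c$. The added vertex lies in no earlier block, so $R$ remains independent.
\end{proof}

\section{$3$-coloring with distant triangles}\label{sec-main}

Theorems~\ref{thm-main} and~\ref{thm-ext} will follow from the next statement.

\begin{theorem}\label{thm-crit}
Let $G$ be a $\psi$-critical plane graph whose outer cycle $C$ has length four or five. If the triangles of $G$ are empty and pairwise at distance at least $82$, then $|C|=5$ and $G$ has at most one triangle.
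\end{theorem}
\begin{proof}
In a graph whose triangles are pairwise at distance at least $82$, define
\[
\ell_T(v)=\min\{41,\operatorname{dist}(v,T)\},\qquad
\gamma_T(v)=\max\Bigl\{0,\Bigl\lfloor\frac{\ell_T(v)-2}{3}\Bigr\rfloor\Bigr\}.
\]
The sets $\{v:\ell_T(v)\le40\}$ for distinct triangles are disjoint, with no edges between them. So these functions form a gauge. Call a scene \emph{standard} if its triangles are pairwise at distance at least $82$ and it carries this gauge.

If the theorem fails for $G$, then $(G,G)$ is a standard scene. Choose a standard scene $(H_0,W_0)$ with $|E(H_0)|$ minimum. Our first claim is the counterpart of~\cite[Lemma~3.1]{DKT5}.

\claim{cl-tight}{For every $4$-face $f$ of $H_0$ there is a triangle $T$ such that either all vertices of $f$ are within distance two of $T$, or $f$ is tight of level $t$ for $T$, where $2\le t\le40$.}

\begin{subproof}
Suppose first that $f$ has a diagonal $uv$ with $\ell_T(u)=\ell_T(v)$ for all $T$. If $\ell_T(u)\le1$ for some $T$, the first alternative holds. Otherwise, apply Lemma~\ref{lem-move}(a) to this diagonal.

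The new graph inherits the functions $\ell_T$. They still vanish on $T$ and change by at most one along edges. The sets on which they are at most $40$ are still disjoint, with no edges between them. Hence the triangles remain at distance at least $82$, and the standard gauge of the new graph is at least the inherited one. We obtain a standard scene with fewer edges, a contradiction.

So $f$ has no such diagonal, and in particular $\ell_T\le40$ at some vertex of $f$ for some $T$. Suppose that also $\ell_{T'}\le40$ at a vertex of $f$ for some $T'\ne T$. These two vertices are then opposite, and all the functions equal $41$ at the other two vertices, which we have excluded. Thus $\ell_T$ alone distinguishes the ends of both diagonals. Its values around $f$ must therefore be $t,t,t+1,t+1$ for some $t\le40$. If $t\le1$, the first alternative holds, and otherwise the second does.
\end{subproof}

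We now transform the scene by applying Lemma~\ref{lem-move} and increasing gauge values. Each vertex of the current graph is the image of a set of vertices of $H_0$. Each current $4$-face is remote or is the image of a $4$-face of $H_0$. The sets $L_j$, the levels of faces, and the objects of Section~\ref{sec-diag} always refer to $H_0$.

For a triangle $T$ and $i\in\{0,\ldots,12\}$, put $b=3i+2$. The \emph{band} $(T,i)$ consists of the tight faces for $T$ of levels $b$, $b+1$ and $b+2$. These bands cover all levels from $2$ to $40$. We process the bands one at a time, and we abandon the bands of $T$ if $T$ disappears from the current graph.

While processing $(T,i)$, we will identify only images of vertices in $L_b\cup\dots\cup L_{b+3}$. We will increase only $\gamma_T$, and only at vertices all of whose preimages lie in $L_{b+1}\cup L_{b+2}$. These two rules have the following consequences.
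\begin{itemize}
\item Vertices within distance one of a triangle of $H_0$ are never identified with other vertices. So the ends of the diagonals we use stay at distance at least two from all triangles.
\item When we start on $(T,i)$, no vertex of $L_{b+1}\cup L_{b+2}$ has been identified with another vertex.
\item At that time, $\gamma_T$ equals $i$ on the images of $L_b\cup L_{b+1}\cup L_{b+2}$, and $i+1$ on the images of $L_{b+3}$. The function of every other triangle equals $13$ on all these vertices.
\end{itemize}

\claim{cl-band}{The band $(T,i)$ can be processed according to these rules so that afterwards $T$ has disappeared or no face of the band remains.}

\begin{subproof}
Choose $S$ by Lemma~\ref{lem-defects} applied to $H_0$, $T$ and $b$. Let $U$, $M$, the defects and the selected diagonals be as in Section~\ref{sec-diag}.

In the first round, apply Lemma~\ref{lem-move}(a) in turn to each surviving face that has a selected diagonal, prescribing that diagonal. It is balanced, since $\gamma_T=i$ at both ends. After this round, the only faces left in the band are defects and faces of level $b+2$.

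Let $U'$ be the set of current vertices that are images of vertices of $U$. Let $M'$ be the subgraph of the current graph induced by $U'$, and mark in it the top edges of the surviving defects. A selected diagonal has either both or neither of its ends in $U$. So the preimages of the vertices of $U'$ are disjoint subsets of $U$, each connected in $M$ by selected diagonals. Every edge of $M'$ is the image of an edge of $M$. A cycle of $M'$ through two marked edges would therefore lift to a cycle of $M$ through two marked edges, and there is none.

No vertex of $U'$ lies in a triangle. By Lemma~\ref{lem-cover}, there is an independent set $R\subseteq U'$ that contains an end of every marked edge of $M'$. Increase $\gamma_T$ from $i$ to $i+1$ on $U'\setminus R$. All neighbors of these vertices have value $i$ or $i+1$, so we still have a gauge and a scene.

Every surviving face of the band now has a balanced diagonal. A defect has an end of its top edge in $R$. This end and the opposite vertex, an image of a vertex of $L_b$, both have value $i$. A face of level $b+2$ has its bottom edge in $M'$, so this edge has an end in $U'\setminus R$. This end and the opposite vertex, an image of a vertex of $L_{b+3}$, both have value $i+1$.

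In the second round, apply Lemma~\ref{lem-move}(a) in turn to each of these faces that still survives, prescribing the diagonal just found. This removes the rest of the band.
\end{subproof}

Once all bands have been processed, (\ref{cl-tight}) and (\ref{cl-band}) show that each current $4$-face is of one of three kinds. It is remote, or it comes from a band of a triangle that has disappeared, or it comes from a face of $H_0$ with all vertices within distance two of a triangle $T$. Faces of the second kind are now remote. On a face of the third kind, $\gamma_T$ is zero if $T$ is still present, and all other functions equal $13$.

So both diagonals of every $4$-face are balanced. Lemma~\ref{lem-move}(b) preserves this property and decreases the number of edges. Applying it repeatedly, we reach a scene with no $4$-face. Lemma~\ref{lem-pass} then gives a prime obstacle with no $4$-face, contrary to Lemma~\ref{lem-base}.
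\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G$ be a counterexample all of whose proper subgraphs are $3$-colorable. No triangle of $G$ is separating, since colorings of its two sides could be combined after permuting colors. No two triangles share an edge, so we can draw $G$ with an outer face that is not bounded by a triangle. Then all triangles are empty.

Draw a new $4$-cycle $C$ around $G$, disjoint from it, and let $\psi$ be any coloring of $C$. The graph $G\cup C$ is $\psi$-critical, contrary to Theorem~\ref{thm-crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ext}]
If $|C|=3$, apply Theorem~\ref{thm-main} and permute the colors. Otherwise, draw $G$ with outer cycle $C$, and suppose that a coloring $\psi$ of $C$ does not extend. Let $W$ be a $\psi$-critical subgraph of $G$.

All triangles of $W$ are empty, by Proposition~\ref{prop-wit} and the case $|C|=3$. By Theorem~\ref{thm-crit}, $|C|=5$ and $W$ has at most one triangle. By Theorem~\ref{thm-aks}, some triangle shares an edge with $C$, contrary to the hypothesis.
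\end{proof}

\begin{thebibliography}{99}

\bibitem{Aks}
{\sc Aksionov, V.~A.}
On continuation of $3$-colouring of planar graphs.
{\em Diskret. Anal. 26} (1974), 3--19. In Russian.

\bibitem{AM}
{\sc Aksionov, V.~A., and Mel'nikov, L.~S.}
Some counterexamples associated with the three color problem.
{\em J. Combin. Theory Ser.~B 28} (1980), 1--9.

\bibitem{BDKLY}
{\sc Borodin, O.~V., Dvo\v{r}\'ak, Z., Kostochka, A.~V., Lidick\'y, B., and Yancey, M.}
Planar $4$-critical graphs with four triangles.
{\em European J. Combin. 41} (2014), 138--151.

\bibitem{BGJ}
{\sc Borodin, O.~V., Glebov, A.~N., and Jensen, T.~R.}
A step towards the strong version of Havel's three color conjecture.
{\em J. Combin. Theory Ser.~B 102} (2012), 1295--1320.

\bibitem{BR}
{\sc Borodin, O.~V., and Raspaud, A.}
A sufficient condition for planar graphs to be $3$-colorable.
{\em J. Combin. Theory Ser.~B 88} (2003), 17--27.

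\bibitem{DGHHM}
{\sc Dunbar, J.~E., Grossman, J.~W., Hattingh, J.~H., Hedetniemi, S.~T., and McRae, A.~A.}
On weakly connected domination in graphs.
{\em Discrete Math. 167/168} (1997), 261--269.

\bibitem{Dvo}
{\sc Dvo\v{r}\'ak, Z.}
$3$-choosability of planar graphs with $(\le\!4)$-cycles far apart.
{\em J. Combin. Theory Ser.~B 104} (2014), 28--59. arXiv:1101.4275.

\bibitem{DKT1}
{\sc Dvo\v{r}\'ak, Z., Kr\'al', D., and Thomas, R.}
Three-coloring triangle-free graphs on surfaces I. Extending a coloring to a disk with one triangle.
{\em J. Combin. Theory Ser.~B 120} (2016). arXiv:1010.2472.

\bibitem{DKT4}
{\sc Dvo\v{r}\'ak, Z., Kr\'al', D., and Thomas, R.}
Three-coloring triangle-free graphs on surfaces IV. Bounding face sizes of $4$-critical graphs.
{\em J. Combin. Theory Ser.~B 150} (2021). arXiv:1404.6356.

\bibitem{DKT5}
{\sc Dvo\v{r}\'ak, Z., Kr\'al', D., and Thomas, R.}
Three-coloring triangle-free graphs on surfaces V. Coloring planar graphs with distant anomalies.
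{\em J. Combin. Theory Ser.~B 150} (2021). arXiv:0911.0885.

\bibitem{DL}
{\sc Dvo\v{r}\'ak, Z., and Lidick\'y, B.}
$3$-coloring triangle-free planar graphs with a precolored $8$-cycle.
{\em J. Graph Theory 80} (2015), 98--111. arXiv:1305.2467.

\bibitem{GT}
{\sc Gimbel, J., and Thomassen, C.}
Coloring graphs with fixed genus and girth.
{\em Trans. Amer. Math. Soc. 349} (1997), 4555--4564.

\bibitem{Gro}
{\sc Gr\"otzsch, H.}
Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel.
{\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 8} (1959), 109--120.

\bibitem{Gru}
{\sc Gr\"unbaum, B.}
Gr\"otzsch's theorem on $3$-colorings.
{\em Michigan Math. J. 10} (1963), 303--310.

\bibitem{Hav}
{\sc Havel, I.}
On a conjecture of B.~Gr\"unbaum.
{\em J. Combin. Theory 7} (1969), 184--186.

\bibitem{KZ}
{\sc Klostermeyer, W., and Zhang, C.-Q.}
$(2+\epsilon)$-coloring of planar graphs with large odd-girth.
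{\em J. Graph Theory 33} (2000), 109--119.

\end{thebibliography}
\end{document}
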